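\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\FR}{\mathfrak{R}} \newcommand{\Fh}{\mathfrak{h}}
\newcommand{\FC}{\mathfrak{C}} \newcommand{\FL}{\mathfrak{L}}
\newcommand{\HR}{\widehat{\mathfrak{R}}} \newcommand{\Hh}{\widehat{\mathfrak{h}}}
\newcommand{\UU}{\mathcal{U}} \newcommand{\SR}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}} \newcommand{\PP}{\mathcal{P}}
\newcommand{\BC}{\mathbb{C}} \newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Ker}{\operatorname{Ker}} \newcommand{\ad}{\operatorname{ad}}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\vskip2mm}
\newcommand{\head}[1]{\vskip2mm{\bf #1}}
\numberwithin{equation}{section}
\begin{document}

\title{\bf Algebraic Quantization of the Closed Bosonic String\\
by a Casimir Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meusburger and Rehren defined the quantum observables of the closed bosonic
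string as the kernel of a derivation on an enveloping algebra. Assuming the
quadratic generation hypothesis, they showed that this kernel quantizes the
Poisson algebra of Pohlmeyer's invariants. We give a short proof of their
theorem which needs no such hypothesis and holds in every space-time
dimension. The vanishing of one Casimir operator yields a closed formula for a
quantum counterpart of each classical invariant.\\[3mm]
MSC 2020: 81R10, 81T30, 17B01
\end{abstract}

\section{Introduction}

The physical content of a relativistic string lies in its world surface and
not in the coordinates chosen on it. Pohlmeyer \cite{P1} therefore proposed to
quantize only reparametrization invariant quantities, and to construct their
algebra before looking for its representations. The classical invariants form
a Poisson algebra $\Fh$, which Pohlmeyer and Rehren \cite{PR} realized inside
the symmetric algebra of an infinite-dimensional Lie algebra $\FR$.

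The first constructions of a quantum algebra deformed the relations of $\Fh$
one degree at a time \cite{P2,HN,HPTW}. Meusburger and Rehren \cite{MR} treated
all degrees together. They introduced a derivation $\delta$ on the enveloping
algebra of $\FR$ and took $\Hh=\Ker\delta$ as the quantum algebra. Their main
result is the principle of correspondence: the graded algebra associated with
$\Hh$ is $\Fh$. The proof has three ingredients. The first is a long
calculation, deferred to a thesis, which shows that $\delta$ is a derivation.
The second is a calculation of $\delta$ on the quadratic invariants. The third
is the assumption that the quadratic invariants generate $\Fh$ as a Poisson
algebra. We know of no proof of this {\em quadratic generation hypothesis};
see \cite{Ha} for a study of the structure of $\FR$.

Bahns and Meinecke \cite{BM} recast the construction in the shuffle algebra,
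and explained why the hypothesis seemed hard to remove from it. Bordemann,
Enriquez and Hofer \cite{BEH} derived $\Fh$ from a quasi-Lie bialgebra
structure on a free Lie algebra. As noted in \cite{BM}, the quantization
theorem of Enriquez and Halbout \cite{EH} then provides some quantization of
$\Fh$. That route uses the general theory of quasi-Lie bialgebras and does not
determine $\Ker\delta$.

In this article we prove the theorem of \cite{MR} directly. A two-line
recursion in the free Lie algebra replaces the first ingredient. The other two
are dropped, since we quantize every invariant by the same formula and never
choose generators. Beyond the definition of the classical algebra, we use only
the Poincar\'e-Birkhoff-Witt (PBW) theorem and two textbook facts on Lie
polynomials. All calculations are displayed.

The use of the free Lie algebra follows \cite{BEH}. Our Casimir operator is
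modelled on that of a Kac-Moody algebra \cite[Ch.~2]{K} and on the
Segal-Sugawara operators at the critical level \cite{FF}. Letting such an
operator act on an extension of a module is an idea familiar from the same
setting, cf.\ \cite{FT}. No result of these works is used.

\section{Outline of the classical structure}

Coefficients are complex and the dimension $D$ is arbitrary. Greek indices run
from $0$ to $D-1$, are moved with the metric $\eta$, and are summed when
repeated. As in \cite{MR}, we describe the left-moving sector; the
right-moving one differs by the sign of the bracket.

\head{2.1. Monodromy variables and invariants \cite{PR}:}

The space $\FR$ is spanned by symbols $\RR_{\mu_1\ldots\mu_N}$ of {\bf rank}
$N\geq1$. We extend $\RR$ linearly in its index word. The only relations are
$\RR_{I\sh J}=0$, where $I\sh J$ is the sum of all shuffles of two non-empty
words $I,J$. It is a Lie algebra in which the momenta $\PP_\mu=\RR_\mu$ are
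central and, for $N,M\geq2$,
\begin{multline}\label{bracket}
\{\RR_{\mu_1\ldots\mu_N},\RR_{\nu_1\ldots\nu_M}\}
=2\sum_{n=1}^N\sum_{m=1}^M(-1)^{N-n+m}\,\eta_{\mu_n\nu_m}\\
\times\RR_{(\mu_1\ldots\mu_{n-1}\sh\mu_N\ldots\mu_{n+1})
(\nu_{m-1}\ldots\nu_1\sh\nu_{m+1}\ldots\nu_M)}.
\end{multline}
Thus the symmetric algebra $\SR$ of $\FR$ is a Poisson algebra. A monomial
with $K$ factors and total rank $N$ has {\bf degree} $l=N-K-1\geq-1$, and
$\SR^{(l)}$ is the span of the monomials of degree $l$.

Define derivations $d^\mu$ of the commutative algebra $\SR$ by $d^\mu\PP_\nu=0$
and
\begin{equation}\label{d}
d^\mu\RR_{\mu_1\ldots\mu_N}=\delta^\mu_{\mu_N}\RR_{\mu_1\ldots\mu_{N-1}}
-\delta^\mu_{\mu_1}\RR_{\mu_2\ldots\mu_N}\qquad(N\geq2).
\end{equation}
The algebra of {\bf invariants} is $\Fh=\bigcap_\mu\Ker d^\mu$. (The map
$\partial$ of \cite{MR} is $-e_\mu\otimes d^\mu$.) It is graded by rank and by
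degree, and we put $\Fh^{(l)}=\Fh\cap\SR^{(l)}$.

\head{2.2. The free Lie algebra:}

Let $\FL$ be the space of Lie polynomials in non-commuting letters $x^\mu$. We
need two facts \cite[Thms.~3.1 and 1.4]{Re}.

$\bullet$ (Ree) A polynomial without constant term lies in $\FL$ if and only
if it is orthogonal to all shuffles of two non-empty words, the words being
taken as an orthonormal basis.

$\bullet$ (Dynkin-Specht-Wever) The linear map which sends a word
$t_1\cdots t_n$ to $[t_1,[\ldots,[t_{n-1},t_n]\ldots]]$ multiplies each Lie
polynomial that is homogeneous of length $n$ by $n$.

By the first fact, $\FR$ is the graded dual of $\FL$: the number
$\RR_{\mu_1\ldots\mu_N}(u)$ is the coefficient of $x^{\mu_1}\cdots x^{\mu_N}$
in $u\in\FL$. Let $\ell^a$ be a homogeneous basis of $\FL$, with dual basis
$r_a$, and put
\begin{equation}\label{X}
X=\sum_a r_a\,\ell^a=\sum_{N\geq1}\RR_{\mu_1\ldots\mu_N}\,
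x^{\mu_1}\cdots x^{\mu_N}.
\end{equation}
This is the logarithm of the monodromy matrix. Eq.~\eqref{d} now reads
\begin{equation}\label{coad}
(d^\mu r)(u)=r([u,x^\mu]),\qquad\text{or}\qquad
\sum_a(d^\mu r_a)\,\ell^a=\sum_a r_a\,[\ell^a,x^\mu].
\end{equation}
Throughout, $r,s$ are elements of $\FR$, $u,w$ are elements of $\FL$, and $t$
is a letter. We abbreviate
\begin{equation}
F^{\mu\nu}=[x^\mu,x^\nu],\qquad G^\mu=[F^{\mu\nu},x_\nu].
\end{equation}

\section{Algebraic quantization: statement and strategy}

\head{3.1. The theorem}

Fix a real number $\hbar\neq0$. Let $\HR$ be $\FR$ with the bracket
$[r,s]=i\hbar\{r,s\}$, and let $\UU$ be its universal enveloping algebra. Let
$\UU^{(l)}$ be the span of the monomials of degree at most $l$, so that
$\UU^{(-2)}=0$. Reordering a monomial changes it by terms of lower degree. By
PBW, forgetting the order of factors therefore gives surjections
$\Pi^{(l)}:\UU^{(l)}\to\SR^{(l)}$ with kernel $\UU^{(l-1)}$. For
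$A\in\UU^{(l)}$ and $B\in\UU^{(k)}$ they obey the usual rules
\begin{equation}\label{symbol}
\begin{split}
\Pi^{(l+k+1)}(AB)&=\Pi^{(l)}(A)\,\Pi^{(k)}(B),\\
\Pi^{(l+k)}([A,B])&=i\hbar\,\{\Pi^{(l)}(A),\Pi^{(k)}(B)\}.
\end{split}
\end{equation}
Following \cite{MR}, let $\FC=\BC^D\oplus\HR$. The basis vectors $e_\mu$ of
$\BC^D$ commute with each other and with the variables of rank $\neq2$, and
\begin{equation}\label{action}
[\RR_{\mu\nu},e_\kappa]=-2i\hbar\,(\eta_{\nu\kappa}e_\mu-\eta_{\mu\kappa}e_\nu).
\end{equation}
With $[\cdot,\cdot]_+$ the anticommutator, put $\delta(\PP_\mu)=0$ and, for
$N\geq2$,
\begin{equation}\label{delta}
\delta(\RR_{\mu_1\ldots\mu_N})=\tfrac12[e_{\mu_1},\RR_{\mu_2\ldots\mu_N}]_+
-\tfrac12[e_{\mu_N},\RR_{\mu_1\ldots\mu_{N-1}}]_+ .
\end{equation}

\head{Theorem:}
1. $\FC$ is a Lie algebra, and $\delta$ is well defined and extends to a
derivation from $\UU$ to the enveloping algebra $\UU(\FC)$. Hence
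$\Hh=\Ker\delta$ is an algebra, filtered by $\Hh^{(l)}=\Hh\cap\UU^{(l)}$.

2. For all $l\geq-1$, the map $\Pi^{(l)}$ induces an isomorphism
\[
\Hh^{(l)}/\Hh^{(l-1)}\cong\Fh^{(l)}.
\]
These isomorphisms take products to products and commutators to $i\hbar$ times
Poisson brackets.

3. There are Lorentz covariant linear maps $\alpha:\Fh^{(l)}\to\Hh^{(l)}$ with
$\Pi^{(l)}\circ\alpha=\mathrm{id}$. They are given by eq.~\eqref{alpha} below.

4. Statements 1 and 2 remain true on the mass shell $\PP_\mu\PP^\mu=m^2>0$,
whether this relation is imposed before or after taking kernels.

\head{3.2. The strategy}

The difficulty is to find enough elements of $\Ker\delta$. We write $\delta$
in terms of $D$ operators $y^\mu$ on $\UU$ which deform the $d^\mu$ (Prop.~1).
Substituting them for the letters in $X$, and adding $i\hbar\,y_\mu y^\mu$,
gives an operator $C$ which vanishes on $\UU$ (Prop.~2). It still commutes
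with the $y^\mu$ when one more vector $v$ is adjoined to $\UU$, with the
elements $y^\mu v\in\UU$ chosen freely. Hence $Cv$ is a quantum invariant
(Prop.~3). An Euler formula shows that every classical invariant without
constant term is the leading part of such an element (Prop.~4).

\section{Construction of the quantum algebra}

We first transfer the bracket to $\FL$. On $\FL\otimes\FL$ write
$u'=\ad u\otimes1$ and $u''=1\otimes\ad u$, and let
$\omega=x_\nu\otimes x^\nu$. Define a linear map $\Gamma$ from polynomials to
$\FL\otimes\FL$ by
\begin{equation}
\Gamma(t_1\cdots t_k)=\sum_{p=1}^{k-1}
[t_1,[\ldots,[t_p,x_\nu]\ldots]]\otimes[[\ldots[x^\nu,t_{p+1}],\ldots],t_k].
\end{equation}
In particular $\Gamma(t)=0$.

\head{Lemma:} For $r,s\in\FR$, $u\in\FL$ and every letter $t$,
\begin{align}
\{r,s\}(u)&=-2\,(r\otimes s)\,\Gamma(u),\label{dual}\\
\Gamma([t,u])&=(t'+t'')\,\Gamma(u)+(u't''-t'u'')\,\omega.\label{rec}
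\end{align}

{\bf Proof:}
Expand $[t_1,[\ldots,[t_p,x^\rho]\ldots]]$. Each $t_i$ goes to the left or to
the right of $x^\rho$. Those on the left keep their order. Those on the right
appear in reverse order, with a sign $-1$ each. So the coefficient of the word
$\mu_1\ldots\mu_N$ is the sum over $n$ of $(-1)^{N-n}\delta^\rho_{\mu_n}$ times
the multiplicity of $t_1\cdots t_p$ in
$\mu_1\ldots\mu_{n-1}\sh\mu_N\ldots\mu_{n+1}$. In the same way, the coefficient
of $\nu_1\ldots\nu_M$ in $[[\ldots[x^\sigma,t_{p+1}],\ldots],t_k]$ is the sum
over $m$ of $(-1)^{m-1}\delta^\sigma_{\nu_m}$ times the multiplicity of
$t_{p+1}\cdots t_k$ in $\nu_{m-1}\ldots\nu_1\sh\nu_{m+1}\ldots\nu_M$.
Multiplying and contracting with $-2\eta_{\rho\sigma}$ gives \eqref{bracket}.
If $r$ or $s$ has rank one, both sides of \eqref{dual} vanish. This proves
\eqref{dual}.

Next, separate the first term of the sum in $\Gamma(tu)$ and the last term in
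$\Gamma(ut)$. Since $u$ is a Lie polynomial, the nested brackets with its
letters add up to a single bracket with $u$. Thus
\begin{align*}
\Gamma(tu)&=t'\,\Gamma(u)+[t,x_\nu]\otimes[x^\nu,u]
 =t'\,\Gamma(u)-t'u''\omega,\\
\Gamma(ut)&=-t''\,\Gamma(u)+[u,x_\nu]\otimes[x^\nu,t]
 =-t''\,\Gamma(u)-u't''\omega .
\end{align*}
The difference is \eqref{rec}. \QED

From now on $\eps=2i\hbar$, and an element of $\HR$ also denotes the operator
of left multiplication by it on $\UU$.

\head{Proposition 1:}
1. Statement 1 of the Theorem holds.

2. There are operators $y^\mu$ on $\UU$ with $\delta(A)=-e_\mu\,y^\mu A$, and
$\Hh=\bigcap_\mu\Ker y^\mu$. They satisfy $y^\mu1=0$ and
\begin{equation}\label{yr}
[y^\mu,r]=d^\mu r-\eps\big(r(F^{\mu\nu})\,y_\nu+\tfrac12\,r(G^\mu)\big).
\end{equation}

3. $y^\mu$ maps $\UU^{(l)}$ into $\UU^{(l-1)}$, and
$\Pi^{(l-1)}y^\mu=d^\mu\,\Pi^{(l)}$.

\head{Proof:}
1. Eqs.~\eqref{action} and \eqref{delta} can be written as
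\[
[r,e^\nu]=-\eps\,r(F^{\mu\nu})\,e_\mu,\qquad
\delta(r)=-\tfrac12[e_\mu,d^\mu r]_+,
\]
so they are well defined. Apply $\eps\,r\otimes s$ to \eqref{rec} with
$t=x^\mu$. By \eqref{coad} and \eqref{dual}, the result is
\begin{equation}\label{cocycle}
d^\mu[r,s]=[d^\mu r,s]+[r,d^\mu s]
-\eps\,r(F^{\mu\nu})\,d_\nu s+\eps\,s(F^{\mu\nu})\,d_\nu r .
\end{equation}
Evaluate this on a letter $x^\rho$, on which all brackets vanish:
\[
-[r,s](F^{\mu\rho})=\eps\,r(F^{\mu\nu})\,s(F_\nu{}^\rho)
-\eps\,s(F^{\mu\nu})\,r(F_\nu{}^\rho).
\]
So the matrices $-\eps\,r(F^\mu{}_\nu)$ represent $\HR$ on $\BC^D$, and $\FC$
is the corresponding semidirect sum.

Put $c(r)=e_\mu\otimes d^\mu r\in\FC\otimes\FC$. Eq.~\eqref{cocycle} says that
$c([r,s])=r\cdot c(s)-s\cdot c(r)$ for the adjoint action. The anticommutator
$\FC\otimes\FC\to\UU(\FC)$ commutes with this action, hence
$\delta([r,s])=[\delta(r),s]+[r,\delta(s)]$. Therefore
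$r\mapsto\left(\begin{smallmatrix}r&\delta(r)\\0&r\end{smallmatrix}\right)$ is
a Lie homomorphism. The upper right entry of its extension to $\UU$ is the
required derivation.

2. Moving the $e_\mu$ to the left shows that $\delta(\UU)\subset\sum_\mu
e_\mu\,\UU$, and this sum is direct by PBW. This defines $y^\mu$. We have
\begin{align*}
\delta(r)&=-e_\mu\,d^\mu r-\tfrac12[d_\nu r,e^\nu]
=-e_\mu\big(d^\mu r-\tfrac\eps2\,r(G^\mu)\big),\\
r\,\delta(A)&=-r\,e^\nu y_\nu A
=-e_\mu\big(r\,y^\mu A-\eps\,r(F^{\mu\nu})\,y_\nu A\big).
\end{align*}
Now $\delta(rA)=\delta(r)A+r\,\delta(A)$ gives \eqref{yr}.

3. Use induction on the number of factors of a monomial $rA$ of degree $l$. By
\eqref{yr}, $y^\mu(rA)$ is $(d^\mu r)A+r\,y^\mu A$ plus two further terms. The
term with $r(F^{\mu\nu})$ occurs only if $r$ has rank $2$, and then $A$ has
degree $l-1$. The term with $r(G^\mu)$ occurs only if $r$ has rank $3$, and
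then $A$ has degree $l-2$. Both therefore lie in $\UU^{(l-2)}$. \QED

\section{The principle of correspondence}

For $u\in\FL$, let $u(y)$ be the operator obtained by substituting $y^\mu$ for
$x^\mu$. Define the {\bf Casimir operator}
\begin{equation}
C=\sum_a r_a\,\ell^a(y)+\tfrac\eps2\,y_\mu y^\mu .
\end{equation}
By Prop.~1.3, a given element of $\UU$ is annihilated by all sufficiently long
products of the $y^\mu$. So the sum is finite on each element.

\head{Proposition 2:} $C=0$ on $\UU$.

\head{Proof:}
Since $C1=0$, it suffices to show that $C$ commutes with left multiplication by
every $r\in\HR$. This is the statement $[C,X]=0$ in the algebra of formal
series in the letters $x^\mu$ whose coefficients are operators on $\UU$. Here
letters commute with operators. All sums below are finite once we take the
coefficient of a fixed word and apply it to a fixed element of $\UU$.

{\em Step 1: the commutator of $u(y)$ with $X$.} Put
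\[
j(u\otimes w)=u\,w(y)+\tfrac12[u,w],\qquad \theta(u)=\Gamma(u)+u'\omega .
\]
By \eqref{coad}, eq.~\eqref{yr} is equivalent to
\begin{equation}\label{yX}
[y^\mu,X]=[X,x^\mu]-\eps K^\mu,\qquad
K^\mu=F^{\mu\nu}y_\nu+\tfrac12G^\mu=j\theta(x^\mu).
\end{equation}
We claim that for all $u\in\FL$,
\begin{equation}\label{uX}
[u+u(y),X]=-\eps\,j\theta(u).
\end{equation}
For letters this is \eqref{yX}. The map $u\mapsto u+u(y)$ is a Lie
homomorphism, and $[u+u(y),j(\xi)]=j((u'+u'')\xi)$ for $\xi\in\FL\otimes\FL$.
Adding $(t'u'-u't')\omega$ to \eqref{rec} gives
\[
\theta([t,u])=(t'+t'')\,\theta(u)-(u'+u'')\,\theta(t).
\]
So by the Jacobi identity, \eqref{uX} for $t$ and $u$ implies \eqref{uX} for
$[t,u]$. The claim follows by induction on the length.

{\em Step 2: the first term of $C$.} By \eqref{dual},
\[
\sum_{a,b}[r_a,r_b]\,\ell^b\otimes\ell^a=\eps\sum_a r_a\,\Gamma(\ell^a).
\]
Using \eqref{uX} and then this identity, we find
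\begin{align}
\Big[\sum_a r_a\,\ell^a(y),X\Big]
&=\sum_{a,b}\Big([r_a,r_b]\,\ell^b\,\ell^a(y)+r_ar_b\,[\ell^b,\ell^a]\Big)
 -\eps\sum_a r_a\,j\theta(\ell^a)\nonumber\\
&=\sum_{a,b}[r_a,r_b]\,j(\ell^b\otimes\ell^a)
 -\eps\sum_a r_a\,j\theta(\ell^a)\nonumber\\
&=-\eps\sum_a r_a\,j\big([\ell^a,x_\mu]\otimes x^\mu\big)\nonumber\\
&=-\eps\,[X,x_\mu]\,y^\mu-\tfrac\eps2\,[[X,x_\mu],x^\mu].\label{first}
\end{align}

{\em Step 3: the second term of $C$.} Applying \eqref{yX} twice gives
\[
[y_\mu y^\mu,X]=2[X,x_\mu]\,y^\mu+[[X,x_\mu],x^\mu]
-\eps\big([y_\mu,K^\mu]_++[K^\mu,x_\mu]\big).
\]
The antisymmetry of $F^{\mu\nu}$ yields
\[
[y_\mu,K^\mu]_+=G^\mu y_\mu,\qquad
[K^\mu,x_\mu]=-G^\nu y_\nu+\tfrac12[G^\mu,x_\mu].
\]
By the Jacobi identity,
$[G^\mu,x_\mu]=\tfrac12[F^{\mu\nu},[x_\nu,x_\mu]]=0$. So the terms with $K^\mu$
add up to zero, and $\tfrac\eps2[y_\mu y^\mu,X]$ cancels \eqref{first}. \QED

{\bf Comment:}
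The factor $\frac12$ in $j$ comes from the symmetric ordering in
\eqref{delta}. It matches the factor $\frac12$ produced by antisymmetrizing
$r_ar_b$ in Step~2. This ordering thus plays the part of the critical level.
The antisymmetric part of $\theta$ is, up to normalization, the cocycle of
\cite{BEH}.

\head{Proposition 3:} For arbitrary $A^0,\ldots,A^{D-1}\in\UU$, the element
\begin{equation}\label{Q}
Q(A)=\sum_{n\geq1}\RR_{\mu_1\ldots\mu_n}\,y^{\mu_1}\cdots y^{\mu_{n-1}}A^{\mu_n}
+i\hbar\,y_\mu A^\mu
\end{equation}
belongs to $\Hh$.

\head{Proof:}
Extend the operators $y^\mu$ to $\UU\oplus\BC v$ by $y^\mu v=A^\mu$. Every
$\ell^a(y)$ maps this space into $\UU$. So $C$ is defined on it, and $Cv=Q(A)$
by \eqref{X}. On the extended space,
\[
\Big[y^\mu,\sum_a r_a\,\ell^a(y)\Big]
=\sum_a[y^\mu,r_a]\,\ell^a(y)+\sum_a r_a\,[x^\mu,\ell^a](y).
\]
Insert \eqref{yr}. By \eqref{coad}, the terms with $d^\mu r_a$ cancel the last
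sum. What remains is
\[
-\eps\big(y_\nu F^{\mu\nu}(y)+\tfrac12G^\mu(y)\big)
=-\tfrac\eps2\,[y_\nu,F^{\mu\nu}(y)]_+
=-\tfrac\eps2\,[y^\mu,y_\nu y^\nu].
\]
Hence $y^\mu C=Cy^\mu$ on $\UU\oplus\BC v$, and $y^\mu Q(A)=CA^\mu=0$ by
Prop.~2. \QED

It remains to choose the $A^\mu$, which is a classical problem.

\head{Proposition 4:} Every $Z\in\Fh$ of rank $N$ satisfies
\begin{equation}\label{euler}
N\,Z=\sum_{n\geq1}\RR_{\mu_1\ldots\mu_n}\,d^{\mu_1}\cdots d^{\mu_{n-1}}\,
\frac{\partial Z}{\partial\PP_{\mu_n}} .
\end{equation}

{\bf Proof:}
For $u\in\FL$, let $\iota_u$ be the derivation of $\SR$ with $\iota_ur=r(u)$.
Thus $\iota_{\ell^a}=\partial/\partial r_a$ and
$\iota_{x^\mu}=\partial/\partial\PP_\mu$. By \eqref{coad},
$[d^\mu,\iota_u]=\iota_{[x^\mu,u]}$ on $\FR$, and hence on $\SR$. As
$d^\mu Z=0$, we get $d^\mu\iota_uZ=\iota_{[x^\mu,u]}Z$. So the $n$-th term in
\eqref{euler} equals
\[
\RR_{\mu_1\ldots\mu_n}\;
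\iota_{[x^{\mu_1},[\ldots,[x^{\mu_{n-1}},x^{\mu_n}]\ldots]]}\,Z
=n\sum_{\mathrm{rank}\,r_a=n}r_a\,\frac{\partial Z}{\partial r_a},
\]
by the Dynkin-Specht-Wever formula applied to \eqref{X}. The sum over $n$ is
$NZ$ by Euler's identity. \QED

{\bf Proof of the Theorem:}
Statement 1 is part of Prop.~1. Let $\mathrm{sym}:\SR\to\UU$ be the
symmetrization map. Put $\alpha(1)=1$ and, for $Z\in\Fh^{(l)}$ of rank
$N\geq1$,
\begin{equation}\label{alpha}
\boxed{\;\alpha(Z)=\frac1N\,Q(A),\qquad
A^\mu=\mathrm{sym}\,\frac{\partial Z}{\partial\PP_\mu}\;.}
\end{equation}
This prescription is Lorentz covariant, and $\alpha(Z)\in\Hh$ by Prop.~3.
Removing a factor $\PP_\mu$ does not change the degree, so
$A^\mu\in\UU^{(l)}$. By Prop.~1.3, the last term in \eqref{Q} lies in
$\UU^{(l-1)}$, while the sum lies in $\UU^{(l)}$ and is mapped by $\Pi^{(l)}$
to the right-hand side of \eqref{euler}. Thus $\Pi^{(l)}\alpha(Z)=Z$, which
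proves statement 3.

By Prop.~1.3, $\Pi^{(l)}$ maps $\Hh^{(l)}$ into $\Fh^{(l)}$. The kernel of this
map is $\Hh^{(l-1)}$, and we have just seen that it is onto. Together with
\eqref{symbol}, this proves statement 2.

For statement 4, put $q=\PP_\mu\PP^\mu-m^2$. It is central, has degree $-1$,
and commutes with $d^\mu$ and $y^\mu$. So these operators, and $\delta$,
descend to the quotients by $q$. By PBW, $\UU$ and $\SR$ are free over
$\BC[\PP]$ on the ordered monomials in the $r_a$ of rank $\geq2$. Hence the
graded algebra associated with $\UU/q\UU$ is $\SR/q\SR$.

Every invariant of degree $l$ in $\SR/q\SR$ comes from $\Fh^{(l)}$. Indeed, let
$Z\in\SR^{(l)}$ with $d^\mu Z\in q\SR$. After multiplying its terms by powers
of $\PP_\mu\PP^\mu/m^2$, we may assume that only two consecutive ranks occur in
$Z$, and hence in $d^\mu Z$. In a non-zero multiple of $q$, the highest and the
lowest rank differ by at least two. So $d^\mu Z=0$.

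The class of $\alpha(Z)$ in $\UU/q\UU$ is then a quantum invariant whose
leading part is the class of $Z$. Statement 2 follows for the quotients as
before. By induction on $l$, every quantum invariant of degree at most $l$ in
$\UU/q\UU$ comes from $\Hh^{(l)}$. Finally $q$ is not a zero divisor, so
$\Hh\cap q\UU=q\Hh$ and $\Fh\cap q\SR=q\Fh$. The kernels on the quotients are
therefore $\Hh/q\Hh$ and $\Fh/q\Fh$. \QED

\section{The quadratic invariants}

The proof is complete without any reference to generators. For comparison with
\cite[Prop.~4]{MR}, we show that the quantum generators used there are also
easily obtained from \eqref{yX}.

\head{Proposition 5:}
1. With $\mathfrak z_N$ the sum over cyclic permutations of the indices, the
elements
\[
\widehat Z^{(2)}_{\mu_1\ldots\mu_N}=\tfrac12\,\mathfrak z_N
\sum_{1\leq p<N}\RR_{\mu_1\ldots\mu_p}\RR_{\mu_{p+1}\ldots\mu_N}
\]
belong to $\Hh$.

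2. If elements $Z_i\in\Fh^{(l_i)}$ generate $\Fh$ as a Poisson algebra, then
any preimages of the $Z_i$ in $\Hh^{(l_i)}$ generate $\Hh$. The same holds on
the mass shell.

\head{Proof:}
1. Regard $X$ as a series with coefficients in $\UU$. Write $\equiv$ for
equality up to cyclic rotations of words. We must show $y^\mu(X^2)\equiv0$. Put
$V^\mu=[X,x^\mu]-\tfrac\eps2G^\mu$. Applying \eqref{yX} to $1$ and then to $X$
gives $y^\mu(X)=V^\mu$ and
\[
y^\mu(X^2)=V^\mu X+XV^\mu-\eps F^{\mu\nu}V_\nu .
\]
Here $V^\mu X+XV^\mu\equiv-\eps\,G^\mu X$ and
$F^{\mu\nu}[X,x_\nu]\equiv-G^\mu X$. So only
$\frac{\eps^2}2F^{\mu\nu}G_\nu$ is left. By the Jacobi identity,
\[
F^{\mu\nu}G_\nu\equiv[x^\rho,F^{\mu\nu}]\,F_{\nu\rho}
=-\tfrac12[x^\mu,F^{\nu\rho}]\,F_{\nu\rho}
\equiv-\tfrac14[x^\mu,F^{\nu\rho}F_{\nu\rho}]\equiv0 .
\]

2. Let $B\in\Hh^{(l)}$. Write $\Pi^{(l)}B$ in terms of products and Poisson
brackets of the $Z_i$, with all terms of degree $l$. Form the same expression
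in the preimages, with $(i\hbar)^{-1}[\cdot,\cdot]$ in place of the Poisson
bracket. By \eqref{symbol} it differs from $B$ by an element of $\Hh^{(l-1)}$,
and induction on $l$ finishes the proof. \QED

\section{Conclusion}

The algebra $\Ker\delta$ of Meusburger and Rehren obeys the principle of
correspondence in every degree and every dimension, and eq.~\eqref{alpha} gives
a quantum counterpart of each classical invariant. In particular, for classical
invariants $Y$ and $Z$ of given degrees, the quantum corrections
\[
\alpha(Y)\alpha(Z)-\alpha(YZ),\qquad
[\alpha(Y),\alpha(Z)]-i\hbar\,\alpha(\{Y,Z\})
\]
are observables of lower degree.

We have not decided the quadratic generation hypothesis. It remains a question
about generators of the classical algebra, on which the quantization no longer
depends. The construction of Hilbert space representations of $\Hh$ is also a
separate problem.

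\begin{thebibliography}{99}\small
\bibitem{BM} D. Bahns, J.\,D.\,A. Meinecke: String quantization and the shuffle
Hopf algebra, arXiv:1103.0974.
\bibitem{BEH} M. Bordemann, B. Enriquez, L. Hofer: A quasi-Lie bialgebra
formulation of the Pohlmeyer-Rehren Poisson algebra, arXiv:0909.3279.
\bibitem{EH} B. Enriquez, G. Halbout: Quantization of quasi-Lie bialgebras,
J. Amer. Math. Soc. {\bf 23} (2010) 611--653.
\bibitem{FF} B. Feigin, E. Frenkel: Affine Kac-Moody algebras at the critical
level and Gelfand-Dikii algebras, Int. J. Mod. Phys. {\bf A7}, Suppl.~1A (1992)
197--215.
\bibitem{FT} E. Frenkel, C. Teleman: Self-extensions of Verma modules and
differential forms on opers, Compositio Math. {\bf 142} (2006) 477--500.
\bibitem{HN} G. Handrich, C. Nowak: The Nambu-Goto theory of closed bosonic
strings moving in 1+3-dimensional Minkowski space: The construction of the
quantum algebra of observables up to degree five, hep-th/9807231.
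\bibitem{HPTW} G. Handrich, C. Paufler, J.\,B. Tausk, M. Walter: The
presentation of the algebra of observables of the closed bosonic string in 1+3
dimensions: Calculation up to order $\hbar^7$, math-ph/0210024.
\bibitem{Ha} N.\,B. Hansen: Structure analysis of the Pohlmeyer-Rehren Lie
algebra and adaptations of the Hall algorithm to non-free graded Lie algebras,
Dissertation, G\"ottingen 2020.
\bibitem{K} V.\,G. Kac: Infinite Dimensional Lie Algebras, 3rd ed., Cambridge
University Press 1990.
\bibitem{MR} C. Meusburger, K.-H. Rehren: Algebraic quantization of the closed
bosonic string, Commun. Math. Phys. {\bf 237} (2003) 69--85, math-ph/0202041.
\bibitem{P1} K. Pohlmeyer: A group-theoretical approach to the quantization of
the free relativistic closed string, Phys. Lett. {\bf B119} (1982) 100--104.
\bibitem{P2} K. Pohlmeyer: The Nambu-Goto theory of closed bosonic strings
moving in 1+3-dimensional Minkowski space: The quantum algebra of observables,
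hep-th/9805057.
\bibitem{PR} K. Pohlmeyer, K.-H. Rehren: Algebraic properties of the invariant
charges of the Nambu-Goto theory, Commun. Math. Phys. {\bf 105} (1986)
593--627.
\bibitem{Re} C. Reutenauer: Free Lie Algebras, Oxford University Press 1993.
\end{thebibliography}

\end{document}
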